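\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[textwidth=6in,textheight=9in]{geometry}
\usepackage{indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{opr}[equation]{Open Problem}

\title{Conformally Euclidean Domains with Commuting Boundary Laplacian and Dirichlet-to-Neumann Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

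\begin{document}
\maketitle

\begin{abstract}
The oriented surfaces whose Dirichlet-to-Neumann map commutes with the boundary Laplacian were classified by Speciel. We solve the corresponding problem in every dimension $n\geq3$ for arbitrary conformal metrics on arbitrary Lipschitz domains in $\Sp^n$. The operators commute exactly when the boundary is a Darboux cyclide or a sphere and the metric is adapted, in an explicit way, to a confocal family. In particular, every solid ellipsoid carries such metrics, and the logarithmic ovals have analogues in all dimensions. For the Euclidean metric, we show that balls and spherical shells are the only Lipschitz domains whose Dirichlet-to-Neumann map commutes with some second order elliptic operator in divergence form. This answers a question of Girouard, Karpukhin, Levitin and Polterovich about boundaries of low regularity.
\end{abstract}

\section{Introduction}

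Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\geq 2$ with nonempty boundary. Two nonnegative self-adjoint operators act naturally on functions on $\partial M$. The Laplacian $\Delta_{\partial M}$ is local and depends only on the induced metric. The \textit{Dirichlet-to-Neumann map} $\Lambda$, which sends a function to the outward normal derivative of its harmonic extension, depends on all of $M$. The operators $\Lambda^2$ and $\Delta_{\partial M}$ always have the same principal symbol (see the survey \cite{CGGS}), and sometimes they have the same eigenfunctions.

\begin{exa}
On the Euclidean unit ball, $\Lambda$ and $\Delta_{\partial M}$ act on spherical harmonics of degree $k$ by the scalars $k$ and $k(k+n-2)$. If the metric is multiplied by a radial function, the scalars change but the operators still commute.
\end{exa}

Girouard, Karpukhin, Levitin and Polterovich \cite[Section 2.2]{GKLP} asked for a geometric description of the manifolds with $[\Delta_{\partial M},\Lambda]=0$. For oriented surfaces this was answered by Speciel \cite{S25,S26}. Up to a conformal change which is trivial at the boundary, the solutions are discs, flat cylinders, and an unexpected family of \textit{logarithmic ovals}. The ovals are the metrics $e^{2\phi}|dx|^2$ on the disc for which $e^{-2\phi}$ restricts to a quadratic polynomial on the circle.

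For $n\geq3$, two cases have been settled. A smooth domain in $\R^n$ with the Euclidean metric has commuting operators only if it is a ball \cite{GKLP,S25}. The Dirichlet-to-Neumann map of a conformal metric on the ball commutes with the Laplacian of the round sphere only if the metric is radial \cite[Theorem C]{S26}, as conjectured in \cite{S25b}. Thus either the metric or the boundary was fixed in advance, and the answer was rotational symmetry.

In this paper we let both vary. From now on $n\geq3$, $M\subset\Sp^n$ is the closure of a domain with nonempty Lipschitz boundary, and $g$ is the restriction of a smooth metric conformal to the round one. This includes all bounded Lipschitz domains in Euclidean and hyperbolic space, with any smooth conformal factor. The two operators are defined by their quadratic forms, and we say that they \textit{commute} if they have a common orthonormal basis of eigenfunctions. For smooth boundaries this has the usual meaning.

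To describe the answer, view $\Sp^n$ as the set of null lines in Minkowski space $\R^{n+1,1}$. Each conformal metric is $g=\ip{dX_g,dX_g}$ for a unique section $X_g$ of the future light cone. Let $B$ be a self-adjoint operator on $\R^{n+1,1}$ and put $q(X)=\ip{BX,X}$. The set $\{q=0\}\subset \Sp^n$ is a \textit{Darboux cyclide}. Ellipsoids and tori of revolution are examples. We write $\Gamma$ for its regular part, where $BX\notin\R X$. Off the cyclide there is a canonical metric
\begin{equation}
g_q=\frac{\ip{dX,dX}}{|q(X)|}.
\end{equation}
The \textit{leaves} of $B$ are the connected components of the regular parts of the confocal cyclides $\ip{(\mu-B)^{-1}X,X}=0$, where $\mu\in\R$ lies outside the convex hull of the real eigenvalues of $B$.

\begin{defn}\label{def: models}
We call $(M,g)$ a \textit{cyclidic domain} if there is a $B$ such that $\partial M\subset\Gamma$, the ratio $g/g_q$ is constant on each leaf in $M$, and all components of $\partial M$ have the same volume.

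We call $(M,g)$ a \textit{confocal ball} if, after a M\"obius transformation, $M$ is the hemisphere $\{y_{n+1}\geq0\}$ and there are $c_1,\dots,c_n>0$ such that the ratio of $g$ to the hyperbolic metric $y_{n+1}^{-2}g_{\Sp^n}$ is constant on each of the leaves
\begin{equation}\label{eq: ball leaves}
\sum_{i=1}^n\frac{c_iy_i^2}{1-tc_i}=\frac{y_{n+1}^2}{t},\qquad 0<t<\frac1{\max c_i}.
\end{equation}
\end{defn}

Our main result is the following.

\begin{thm}\label{thm: main}
Let $n\geq3$, and let $g$ be a smooth conformal metric on a Lipschitz domain $M\subset\Sp^n$. Then $\Delta_{\partial M}$ and $\Lambda$ commute if and only if $(M,g)$ is a cyclidic domain or a confocal ball.
\end{thm}

Both classes are infinite dimensional, and contain metrics without continuous symmetries.

\begin{exa}\label{exa: ellipsoid}
Let $f$ be a smooth positive function on $(0,\infty)$ with $f(t)=t$ near $0$ and $f(t)=1$ for $t\geq\epsilon$, where $\epsilon$ is small. On the solid ellipsoid $\sum x_i^2/a_i^2\leq1$, define $t$ near the boundary by $\sum x_i^2/(a_i^2-t)=1$, and extend $f(t)$ by $1$. Then
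\[
g=\frac{f(t)\,|dx|^2}{1-\sum x_i^2/a_i^2}
\]
is smooth up to the boundary and cyclidic. Likewise, with $t$ defined by (\ref{eq: ball leaves}), the metric $f(t)y_{n+1}^{-2}g_{\Sp^n}$ makes the hemisphere a confocal ball. Its boundary metric is the round metric divided by the quadratic polynomial $\sum c_iy_i^2$, so these are the logarithmic ovals of dimension $n$. When the $c_i$ are equal, we recover radial metrics.
\end{exa}

It was asked in \cite[Section 2.2]{GKLP} whether the characterization of the Euclidean ball survives for boundaries of class $C^2$ or rougher, where symbol calculus is unavailable. It does, even if the Laplacian is replaced by a general elliptic operator.

\begin{thm}\label{thm: euclidean}
Let $M\subset\R^n$, $n\geq3$, be a bounded Lipschitz domain with the Euclidean metric. Then $\Lambda$ commutes with some uniformly elliptic operator $-\dv_{\partial M}(a\nabla)$, with $a$ symmetric, bounded and measurable, if and only if $M$ is a ball or a spherical shell.
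\end{thm}

\begin{cor}\label{cor: ball}
Balls are the only bounded Lipschitz domains in $\R^{n}$, $n\geq3$, for which $\Delta_{\partial M}$ and $\Lambda$ commute.
\end{cor}

In Section \ref{sec: lipschitz} we show that commutativity forces a Lipschitz boundary to be real analytic. For this we test the commutation relation against exponentially growing solutions, after running the boundary heat flow for a time tied to their frequency. In Section \ref{sec: interior} we extend the boundary operator to a differential operator on $M$ which preserves harmonic functions, and deduce Theorem \ref{thm: euclidean}. Section \ref{sec: confocal} shows that the metrics of Definition \ref{def: models} have commuting operators. Section \ref{sec: classification} proves the converse. Its main point is that a generic complex null line can meet the complexified boundary at most twice.

Several ingredients come from earlier work. The solutions of Sylvester and Uhlmann \cite{SU} were first applied to this problem in \cite{S26}, where they show that a certain vector field is a gradient. The reduction of order in Section \ref{sec: interior} is modelled on linearized Calder\'on problems for higher order operators, as in \cite{SS}. Separation of variables in cyclidic coordinates goes back to Darboux and B\^ocher \cite{Bo}, and Dirichlet-to-Neumann maps of separable three-manifolds are studied in \cite{DKN}. We use the results of Eastwood \cite{E} on symmetries of the Laplacian and of Matveev and Topalov \cite{MT} on commuting operators. The conserved quantity in Section \ref{sec: classification} is a conformal version of the Joachimsthal integral, which is known to characterize conics among planar billiards \cite{AT}.

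We do not classify general Riemannian manifolds with commuting operators, since our argument needs $M$ to embed conformally in the sphere. The next case is the following.

\begin{opr}
Which compact locally conformally flat manifolds of dimension $n\geq3$ satisfy $[\Delta_{\partial M},\Lambda]=0$?
\end{opr}

\section{Lipschitz Boundaries}\label{sec: lipschitz}

Project stereographically from a point outside $M$, so that $M\subset\R^n$ and $g=e^{2\phi}|dx|^2$ with $\phi\in C_c^\infty(\R^n)$. Write $\Sigma=\partial M$, with Euclidean outward normal $\nu$ and surface measure $dS$, and set
\[
\gamma=e^{(n-2)\phi},\qquad A=-\dv(\gamma\nabla),\qquad d\mu=e^{(n-1)\phi}dS,\qquad N=e^{-\phi}\partial_\nu .
\]
A function is \textit{harmonic} if $Au=0$, and \textit{globally harmonic} if this holds on $\R^n$. By Green's formula, a globally harmonic function restricts to an element of the domain of $\Lambda$, and $\Lambda u=Nu$.

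In this section and the next, $L$ is the self-adjoint operator on $L^2(\Sigma,\mu)$ associated with the form
\[
\mathcal L(f,f)=\int_\Sigma a(df,df)\,d\mu,\qquad f\in H^1(\Sigma).
\]
Here $a$ is a bounded measurable field of real symmetric $n\times n$ matrices with $a\nu=0$, uniformly positive on $\nu^\perp$. The boundary Laplacian corresponds to $a=e^{-2\phi}(I-\nu\otimes\nu)$. All pairings are complex bilinear.

Let $\cN=\{\theta\in\C^n:\theta\cdot\theta=0\}$. Polynomials in $\theta$ will be regarded as functions on $\cN$, that is, modulo $\theta\cdot\theta$. Since $n\geq3$, they form an integral domain. A \textit{conformal Killing tensor} of rank $k$ is a function $K(x,\theta)$, homogeneous and polynomial of degree $k$ in $\theta$, such that $\theta\cdot\partial_xK=0$ on $\cN$. On a connected open set, these are precisely the homogeneous polynomials of degree $k$ in the conformal Killing vector fields \cite{E}. In particular, they are polynomial in $x$ and extend to $\Sp^n$. By mollification, this also holds for distributional solutions. Moreover,
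\begin{equation}\label{eq: null lines}
K(x+s\theta,\theta)=K(x,\theta)\qquad\text{for }x\in\C^n,\ s\in\C,\ \theta\in\cN .
\end{equation}
The null lines meeting a piece of complex hypersurface contain an open set of null lines. Hence a conformal Killing tensor which vanishes along a real analytic hypersurface is zero.

By \cite[Section 2]{SU}, for large $\zeta\in\cN$ there are globally harmonic functions
\begin{equation}\label{eq: cgo}
u_\zeta=\gamma^{-1/2}e^{\zeta\cdot x}(1+r_\zeta),\qquad r_\zeta=O(|\zeta|^{-1})\ \text{ in }C^k_{\rm loc}\text{ for every }k .
\end{equation}
Given $\xi\in\R^n\setminus\{0\}$ and $\theta\in\cN\setminus\{0\}$ with $\xi\cdot\theta=0$, there are $\zeta,\eta\in\cN$, depending on a large parameter $\tau$, with
\begin{equation}\label{eq: pair}
\zeta+\eta=i\xi,\qquad \zeta=\tau\theta+O(1).
\end{equation}
Indeed, after scaling, $\theta=e_1+ie_2$ with $e_1,e_2\in\xi^\perp$ orthonormal, and one may take $\zeta=i\xi/2+\tau e_1+i(\tau^2-|\xi|^2/4)^{1/2}e_2$. The next lemma interprets the information obtained from such pairs.

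\begin{lem}\label{lem: division}
Let $m(x,\theta)$ be a homogeneous polynomial of degree $k$ in $\theta$ whose coefficients are compactly supported distributions. Suppose that $\ip{m(\cdot,\theta),e^{i\xi\cdot x}}=0$ whenever $\xi\in\R^n\setminus\{0\}$, $\theta\in\cN$ and $\xi\cdot\theta=0$. Then $m=\theta\cdot\partial_xc$ on $\cN$, where $c$ is of the same type and has degree $k-1$, with $c=0$ if $k=0$. If the coefficients of $m$ are in $H^{-1}$, those of $c$ can be taken in $L^2$.
\end{lem}
\begin{proof}
Let $\mathcal P_k$ be the space of homogeneous polynomials of degree $k$ on $\cN$. The Fourier transform $\hat m$ is an entire function with values in $\mathcal P_k$. For every $\xi\in\C^n\setminus\{0\}$, multiplication by $\xi\cdot\theta$ is an injective map $\mathcal P_{k-1}\to\mathcal P_k$. For real $\xi\neq0$, the ideal generated by $\theta\cdot\theta$ and $\xi\cdot\theta$ is radical, so $\hat m(\xi)$ lies in the range of this map. This is a condition on minors, and therefore persists for complex $\xi\neq0$.

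Thus $\hat m=i(\xi\cdot\theta)\hat c$, where $\hat c$ is holomorphic on $\C^n\setminus\{0\}$, and hence entire by Hartogs' theorem. By homogeneity, $|\hat c(\xi)|\leq C|\hat m(\xi)|/|\xi|$. The Paley--Wiener--Schwartz theorem gives the compact support, and the same bound gives the last assertion.
\end{proof}

\begin{prop}\label{prop: regularity}
If $L$ and $\Lambda$ commute, then $\Sigma$ is real analytic and $a$ agrees almost everywhere with a smooth field.
\end{prop}
\begin{proof}
Let $P_s=e^{-sL}$. Its kernel with respect to $\mu$ is nonnegative, has total mass one in each variable, and satisfies the Gaussian bound
\[
p_s(x,y)\leq Cs^{-(n-1)/2}e^{-|x-y|^2/Cs},\qquad 0<s\leq1.
\]
This is the standard consequence of the Nash inequality on $\Sigma$ and Davies' method \cite{D}. Define
\[
b_s(x)=\frac1s\int p_s(x,y)(y-x)\,d\mu(y),\qquad a_s(x)=\frac1{2s}\int p_s(x,y)(y-x)^{\otimes2}\,d\mu(y).
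\]
Then $|b_s|\leq Cs^{-1/2}$ and $|a_s|\leq C$. For a Lipschitz function $\chi$, write
\[
2sa_s^{ij}=(P_s-1)(x_ix_j)-x_i(P_s-1)x_j-x_j(P_s-1)x_i
\]
to see that, as $s\to0$,
\[
2\int\chi a_s^{ij}d\mu\longrightarrow-\mathcal L(\chi,x_ix_j)+\mathcal L(\chi x_i,x_j)+\mathcal L(\chi x_j,x_i)=2\int\chi a^{ij}d\mu .
\]
Hence $a_s\to a$ in the weak-$*$ topology of $L^\infty$.

Take $u=u_\zeta$ and $v=u_\eta$ as in (\ref{eq: pair}). Since $P_s$ commutes with $\Lambda$,
\begin{equation}\label{eq: regularized}
\frac1s\int_\Sigma\big((P_su-u)\,\partial_\nu v-(P_sv-v)\,\partial_\nu u\big)\gamma\,dS=0 .
\end{equation}
Set $s=\tau^{-3}$, and expand $u(y)$ and $v(y)$ to second order about $x$. The remainder for $u$ is at most $C\tau^3|y-x|^3e^{C\tau|y-x|}|e^{\zeta\cdot x}|$, and similarly for $v$. By the Gaussian bound, the remainders contribute $O(\tau^4s^{1/2})=O(\tau^{5/2})$ to (\ref{eq: regularized}).

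The first order terms contribute the integral of $\gamma b_s^i\nu^j(\partial_iu\,\partial_jv-\partial_iv\,\partial_ju)$. Since $\zeta\wedge\eta=\zeta\wedge i\xi$, we have $du\wedge dv=O(\tau)$, so this is also $O(\tau^{5/2})$. The second order terms contribute
\[
-2\tau^3\int_\Sigma a_s(\theta,\theta)(\nu\cdot\theta)e^{i\xi\cdot x}dS+O(\tau^2).
\]
Dividing by $\tau^3$ and letting $\tau\to\infty$, we conclude that Lemma \ref{lem: division} applies to
\[
m=a(\theta,\theta)(\nu\cdot\theta)\,dS\in H^{-1}(\R^n).
\]

The resulting $c\in L^2$ is a conformal Killing tensor, and hence a polynomial, on each component of $\R^n\setminus\Sigma$. Therefore $\theta\cdot\partial_xc$ is $(\nu\cdot\theta)\,dS$ times the jump of $c$ across $\Sigma$. Cancelling $\nu\cdot\theta$, we find for each component $\Sigma_j$ a real symmetric matrix $K_j(x)$, polynomial in $x$, such that $K_j-a$ is scalar almost everywhere on $\Sigma_j$.

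At these points the lowest eigenvalue of $K_j$ is simple, with a uniform gap, and $\nu$ is its eigenvector. By continuity the gap persists near $\Sigma_j$, so the eigenprojection $\Pi$ is real analytic there. If $\Sigma_j$ is locally the Lipschitz graph $x_n=f(x')$, then $\Pi_{nn}$ is bounded below on it, and
\[
\partial_if=-\frac{\Pi_{in}}{\Pi_{nn}}(x',f(x'))
\]
almost everywhere. Hence $f$ is $C^1$, and then real analytic. Finally, $a$ is obtained by subtracting from $K_j$ its lowest eigenvalue, so it is smooth.
\end{proof}

\section{Extension to the Interior}\label{sec: interior}

Throughout this section we assume that $L$ and $\Lambda$ commute, so that $\Sigma$ and $L$ are smooth. The next lemma lets us check differential identities on globally harmonic functions alone.

\begin{lem}\label{lem: jets}
At every point, the $k$-jets of globally harmonic functions span the $k$-jets of all formal power series solutions of $Au=0$.
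\end{lem}
\begin{proof}
The $k$-jet of a formal solution is determined by the trace-free parts of $\nabla^ju$ for $0\leq j\leq k$. By (\ref{eq: cgo}), $\gamma^{1/2}e^{-\tau\theta\cdot x}\tau^{-j}\nabla^ju_{\tau\theta}\to\theta^{\otimes j}$ as $\tau\to\infty$. As $\theta$ ranges over $\cN\setminus\{0\}$, the tuples $(\theta^{\otimes j})_{j\leq k}$ span all tuples of trace-free symmetric tensors. Since spanning is an open condition, the lemma follows.
\end{proof}

\begin{prop}\label{prop: extension}
There is a real second order differential operator $D=-K^{ij}\partial_i\partial_j+\cdots$, with smooth coefficients on $M$ and $D1=0$, such that every harmonic $u\in C^\infty(M)$ satisfies
\begin{equation}\label{eq: extension}
ADu=0\ \text{ in }M,\qquad Du=Lu\ \text{ and }\ NDu=LNu\ \text{ on }\Sigma .
\end{equation}
These identities also hold for formal solutions at each point. The symbol $K$ is a conformal Killing tensor, and $K(x,\theta)=a(x)(\theta,\theta)$ for $x\in\Sigma$ and $\theta\in\cN$.
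\end{prop}
\begin{proof}
Define a third order differential operator $F$, whose coefficients are distributions supported on $\Sigma$, by
\[
\ip{Fu,v}=\int_\Sigma\big(v\,LNu-Lu\,Nv\big)\,d\mu,\qquad u,v\in C^\infty(\R^n).
\]
Let $u$ be globally harmonic, and let $w$ be the harmonic function on $M$ with boundary value $Lu$. Commutativity says that $Nw=LNu$, so Green's formula gives
\begin{equation}\label{eq: source}
A(1_Mw)=Fu .
\end{equation}
In particular, $\ip{Fu,v}=0$ whenever $u$ and $v$ are both globally harmonic.

Suppose that $F_k$ is any operator of order $k$ with this last property, whose coefficients are compactly supported distributions. Let $f_k(x,\theta)$ be its top order symbol. For the pair (\ref{eq: pair}),
\[
\tau^{-k}\ip{F_ku_\zeta,u_\eta}\longrightarrow\ip{\gamma^{-1}f_k(\cdot,\theta),e^{i\xi\cdot x}}.
\]
By Lemma \ref{lem: division}, $f_k=\gamma\,\theta\cdot\partial_xc$ modulo $\theta\cdot\theta$. The commutator $[A,c(x,\partial)]$ has top order symbol $-2\gamma\,\theta\cdot\partial_xc$ modulo $\theta\cdot\theta$. Hence
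\[
F_k=AC_k+C_k'A+F_{k-1},
\]
where $C_k$ and $F_{k-1}$ have order at most $k-1$ and all coefficients are compactly supported. The operator $F_{k-1}$ again pairs globally harmonic functions to zero. At order zero the lemma gives $F_0=0$. By induction, $F=AC+C'A$ with $C$ of order at most two.

It now follows from (\ref{eq: source}) that $1_Mw-Cu$ is harmonic and compactly supported, and so vanishes. Thus $w=Cu$ in the interior of $M$. Subtract a left multiple of $A$ from $C$ to make its second order coefficient trace-free, and call the result $D$. Near any point of $M$, Lemma \ref{lem: jets} provides globally harmonic functions $u_j$ for which the data $(u_j,\nabla u_j,\text{trace-free part of }\nabla^2u_j)$ form an invertible matrix. Solving the equations $Du_j=w_j$ for the coefficients of $D$ shows that they are real and smooth up to $\Sigma$.

We have proved (\ref{eq: extension}) for globally harmonic $u$, and Lemma \ref{lem: jets} extends it to formal solutions. Taking $u=1$ gives $D1=0$. Finally, $[A,D]$ annihilates all formal solutions, as does $D-L$ along $\Sigma$. Their top order symbols therefore vanish on $\cN$, which gives the two claims about $K$.
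\end{proof}

\begin{lem}\label{lem: two}
The boundary $\Sigma$ has at most two components.
\end{lem}
\begin{proof}
The map $\Lambda$ preserves $\ker L$, which is the space of locally constant functions. The harmonic extension of such a function thus has constant Dirichlet and Neumann data on any fixed component. By unique continuation it is determined by these two constants, so $\dim\ker L\leq2$.
\end{proof}

This is already enough to treat the Euclidean metric.

\begin{proof}[Proof of Theorem \ref{thm: euclidean} and Corollary \ref{cor: ball}]
Here $\phi=0$. Since $AD$ annihilates formal solutions, it is a left multiple of $A$, so $D$ is a symmetry of the Euclidean Laplacian. By Eastwood's theorem \cite{E}, modulo a left multiple of $A$, such an operator is a polynomial in the operators $V\cdot\nabla+\frac{n-2}{2n}\dv V$, with $V$ a conformal Killing field. We may therefore take $D$ to be defined on $\R^n$. These first order operators generate the Kelvin action of the M\"obius group, so $D$ preserves the harmonic functions defined near infinity and vanishing there.

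Let $\Sigma_0$ be the outer component of $\Sigma$. Let $U$ be the harmonic function outside $\Sigma_0$ which equals $1$ on $\Sigma_0$ and vanishes at infinity. Since (\ref{eq: extension}) holds for formal solutions, it applies to $U$ along $\Sigma_0$. Hence $DU=L1=0$ on $\Sigma_0$, so $DU\equiv0$, and then $L\partial_\nu U=0$. Thus $\partial_\nu U$ is constant on $\Sigma_0$. By Reichel's theorem \cite{R}, a smooth bounded domain with connected exterior whose capacitary potential has constant normal derivative is a ball. So $\Sigma_0$ is a sphere.

If there is a second component $\Sigma_1$, consider the harmonic function equal to $0$ on $\Sigma_0$ and $1$ on $\Sigma_1$. It has constant Cauchy data on $\Sigma_0$, so it is radial by unique continuation. Hence $\Sigma_1$ is a concentric sphere.

Conversely, on a ball or a shell, $\Lambda$ commutes with the angular Laplacian. The corollary follows because the boundary components of a shell are not isospectral, which is required when $L=\Delta_{\partial M}$ by \cite[Proposition 3.1]{S25}.
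\end{proof}

\section{Confocal Coordinates}\label{sec: confocal}

We now put the metrics of Definition \ref{def: models} in a common normal form, beginning with cyclides. Suppose that $\Gamma$ is nonempty. Adding a constant to $B$ changes neither $q$ on the light cone nor the leaves. In Lorentz signature there is at most one pair of nonreal eigenvalues, so $B$ has real eigenvalues. Let $b_-$ and $b_+$ be the smallest and the largest. We arrange that $b_-<0<b_+$, or else that $b_-=b_+=0$, and put $I=(1/b_-,1/b_+)$ or $I=\R$ accordingly.

Lift $\Gamma$ to the future cone by the condition $\ip{BX,BX}=1$, and let $h$ be the induced metric. Define Ivory's map
\begin{equation}\label{eq: ivory}
Y(t,X)=(1-tB)^{1/2}X,\qquad t\in I,\ X\in\Gamma ,
\end{equation}
using the principal square root. Then $\ip{Y,Y}=0$ and $q(Y)=-t$. If $b_\pm$ is an algebraically simple eigenvalue with a spacelike eigenvector $e$, we call the hypersphere $e^\perp\cap\Sp^n$ a \textit{mirror}. Reflection in a mirror commutes with $B$.

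\begin{lem}\label{lem: sweep}
The map $(t,X)\mapsto[Y]$ is a diffeomorphism from $I\times\Gamma$ onto a dense open set $U\subset\Sp^n$. For $t\neq0$, it sends $\{t\}\times\Gamma$ to the union of the leaves with $\mu=1/t$. The complement of $U$ lies in the union of the mirrors and a finite union $\mathcal E$ of points and spheres of codimension at least two. The group generated by reflections in the mirrors permutes the components of $\Gamma$ transitively.
\end{lem}
\begin{proof}
For a null vector $Y$, set
\[
s_Y(t)=\ip{B(1-tB)^{-1}Y,Y}=\mu^2\ip{(\mu-B)^{-1}Y,Y},\qquad \mu=1/t .
\]
Then $[Y]$ is in the image of $\{t\}\times\Gamma$ exactly when $s_Y(t)=0$ and $Y$ is not an eigenvector of $B$. In that case $W=B(1-tB)^{-1}Y$ is orthogonal to $Y$ and not parallel to it, so $s_Y'(t)=\ip{W,W}>0$. The zero is therefore unique and depends smoothly on $Y$. This gives the diffeomorphism onto an open set.

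As $t$ tends to an endpoint of $I$, the number $\mu$ tends to $b=b_\pm$. Let $E$ be the spectral projection at $b$, and let $k$ be the order of the pole of the resolvent there. The sign of $s_Y$ near the endpoint is determined by the form
\[
Q_\pm(Y)=\ip{(B-b)^{k-1}EY,Y},
\]
provided this does not vanish. We claim that $Q_\pm$ is semidefinite on the light cone.

If $k\geq2$, the range of $(B-b)^{k-1}E$ is totally null, and hence is a line. Then $Q_\pm$ is a nonzero multiple of $\ip{e,Y}^2$ with $e$ null, and vanishes at one point of $\Sp^n$.

If $k=1$, either the range or the kernel of $E$ is a nonzero spacelike subspace. On the cone, $Q_\pm$ is then plus or minus the squared length of the projection to that subspace. Its zero set has codimension one only if the subspace is a line. The kernel of $E$ cannot be a line, since $B-b$ would have rank one and $\Gamma$ would be empty. So a zero set of codimension one is a mirror. For the same reason, the null eigenvectors of $B$ form a set of codimension at least two.

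Let $\mathcal E$ consist of the null eigenvectors and those zero sets of $Q_\pm$ which are not mirrors. Off $\mathcal E$ and the mirrors, the signs of $s_Y$ near the two endpoints do not depend on $Y$. They are opposite on the nonempty open set $U$, so they are always opposite, and $s_Y$ has a zero. This proves the assertion about the complement of $U$.

Finally, two mirrors are orthogonal. The reflections therefore act transitively on the components of the complement of $\mathcal E$ and the mirrors, and hence on the components of $U$.
\end{proof}

In particular, if one component of $\Gamma$ is compact, then all are compact and isometric. This is the only case we need.

For the hemisphere there is a similar construction. Let $X_0$ be the timelike coordinate. Let $C$ be the diagonal operator on the hyperplane $\{X_{n+1}=0\}$ with $\ip{CX,X}=\sum c_iX_i^2$. In this case $\Gamma$ denotes the equator, lifted to the cone by the condition $\ip{CX,X}=1$, with induced metric $h$. Put
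\begin{equation}\label{eq: ivory ball}
Y=(1-tC)^{1/2}X+r\,e_{n+1},\qquad t=r^2,\qquad 0\leq t<1/\max c_i .
\end{equation}
Then $Y$ is null, and for fixed $t>0$ it parametrizes the leaf (\ref{eq: ball leaves}). The difference of the two sides of (\ref{eq: ball leaves}) is strictly increasing in $t$, and for generic $y$ it runs from $-\infty$ to $+\infty$. Thus (\ref{eq: ivory ball}) gives coordinates on a dense open subset $U$ of the closed hemisphere, containing the equator.

\begin{lem}\label{lem: metric}
In both cases there are a coordinate $\tau$, with $t=t(\tau)$, and an $h$-symmetric endomorphism $T$ of the tangent bundle of $\Gamma$, such that
\begin{equation}\label{eq: normal form}
\hat g:=\ip{dY,dY}=h\big((1-tT)\,\cdot\,,\cdot\big)+\det(1-tT)\,d\tau^2 .
\end{equation}
The operators $L_t=-\dv_h(\adj(1-tT)\nabla)$ on $\Gamma$ commute with $L_0=\Delta_h$.
\end{lem}
\begin{proof}
In the cyclidic case, define $T$ by $h(Tv,w)=\ip{Bv,w}$. The tangent space of the lift of $\Gamma$ is the orthogonal complement of $X$, $BX$ and $B^2X$. Set
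\[
m_k=\ip{B^kX,X},\qquad G_k=\ip{(1-tB)^{-1}B^kX,X},
\]
so that $m_0=m_1=0$, $m_2=1$ and $G_k-tG_{k+1}=m_k$. Differentiating (\ref{eq: ivory}) gives
\[
\hat g=h((1-tT)\,\cdot\,,\cdot)+\tfrac14G_2\,dt^2 .
\]
Two row operations show that $\det(G_{i+j})_{0\leq i,j\leq2}=-G_2$, and this equals $-1$ at $t=0$. Jacobi's identity for complementary minors of $1-tB$ and its inverse now gives $\det(1-tT)=G_2\det(1-tB)$. So (\ref{eq: normal form}) holds with $d\tau=\frac12\det(1-tB)^{-1/2}dt$.

The second fundamental form $\mathrm{II}(u,v)$ of the lift is a combination of $X$, $BX$ and $B^2X$. Pairing with $X$ shows that the last coefficient is $-h(u,v)$. Hence $\ip{B\,\mathrm{II}(u,v),w}=h(u,v)\alpha(w)$, where $\alpha=-\ip{B^3X,\cdot\,}$, and so
\begin{equation}\label{eq: sinjukov}
h((\nabla_uT)v,w)=h(u,v)\alpha(w)+h(u,w)\alpha(v).
\end{equation}

For the hemisphere, use $C$ in place of $B$. The normal space within $\{X_{n+1}=0\}$ is now spanned by $X$ and $CX$, and $m_0=0$, $m_1=1$. We obtain
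\[
\hat g=h((1-tT)\,\cdot\,,\cdot)+G_1\,dr^2,\qquad \det(G_{i+j})_{0\leq i,j\leq1}=-G_1 .
\]
This gives (\ref{eq: normal form}) with $d\tau=\det(1-tC)^{-1/2}dr$, and (\ref{eq: sinjukov}) holds with $\alpha=-\ip{C^2X,\cdot\,}$.

Equation (\ref{eq: sinjukov}) is the equation of geodesic equivalence \cite{BM}. By the theorem of Matveev and Topalov \cite{MT}, for any symmetric solution $T$ of this equation, the operators $\dv_h(\adj(1-tT)\nabla)$, $t\in\R$, commute with one another.
\end{proof}

Let $g$ be any smooth conformal metric on $M$. On $M\cap U$ write $g=\lambda^2\hat g$ and $w=\lambda^{(n-2)/2}$. The ratio considered in Definition \ref{def: models} is $\lambda^2|t|$ in both cases, so the condition on it says that $\lambda$ is locally a function of $\tau$. By (\ref{eq: normal form}), a function $u$ is harmonic exactly when
\begin{equation}\label{eq: schrodinger}
(\hat A+p)(wu)=0,\qquad\text{where}\quad \hat A=-\partial_\tau^2+L_t\quad\text{and}\quad p=-\hat Aw/w .
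\end{equation}

Since $[\hat A,L_0]=0$, the tangential tensor $h^{-1}$ is a conformal Killing tensor on $U$. We claim that it is the restriction of a single conformal Killing tensor on $\Sp^n$. For the hemisphere this is clear, as $U$ is connected. In the cyclidic case, work in a Euclidean chart with its section $X(x)$ of the cone, and put $Z=dX(\theta)$. For null $\theta$ we have $X(x+s\theta)=X+sZ$. Conformal Killing vector fields are the linear functions of $X\wedge Z$, so
\begin{equation}\label{eq: joachimsthal}
J_B(x,\theta)=\ip{BX,Z}^2-\ip{BX,X}\ip{BZ,Z}
\end{equation}
is a conformal Killing tensor. Along $\Gamma$, the vector $BX$ of the normalized lift represents the unit normal of $\hat g$, so $J_B=-h^{-1}$ on null covectors there. The same identity then holds on every component of $U$.

To pass across the complement of $U$, we quantize conformal Killing tensors invariantly; compare \cite{MRS}. Let $K$ be a smooth symmetric contravariant tensor whose derivative along the geodesic flow of $g$ is $\beta(\xi)|\xi|_g^2$, for some vector field $\beta$. Define
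\[
D_Ku=-\dv_g(K\,du)+\beta u .
\]
Replacing $K$ by $K+fg^{-1}$ adds $\nabla f$ to $\beta$, and so adds $f\Delta_g$ to $D_K$. The action of $D_K$ on harmonic functions thus depends only on the conformal Killing tensor represented by $K$.

Take $K=h^{-1}$ on $M\cap U$, and put $\rho=\lambda^2\det(1-tT)$. Then $\rho|\xi|_g^2$ is the principal symbol of $\hat A$, which Poisson commutes with $K$. Hence $\beta=K(d\log\rho)$. Since the volume form of $g$ is $\rho w^2d\tau\,dV_h$, we find
\begin{equation}\label{eq: tangential}
D_{h^{-1}}=-w^{-2}\dv_h(w^2\nabla)=w^{-1}(L_0+p_0)w,\qquad p_0=-L_0w/w .
\end{equation}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm: main}]
Let $(M,g)$ be a cyclidic domain or a confocal ball. Then $\lambda$ and $p$ are locally functions of $\tau$, and $p_0=0$. The boundary is a union of components of $\Gamma$. These are isometric for $h$, so the volume condition says that $\lambda$ has the same value $\lambda_0$ on all of them.

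Let $K$ be the global conformal Killing tensor extending $h^{-1}$, and let $u\in C^\infty(M)$ be harmonic. On $M\cap U$ we have $D_Ku=L_0u$, which is harmonic by (\ref{eq: schrodinger}). Since $D_Ku$ is smooth on $M$ and $U$ is dense, $D_Ku$ is harmonic everywhere. On $\partial M$ we have $L_0=\lambda_0^2\Delta_{\partial M}$, and the outward unit normal is $\pm\lambda_0^{-1}\partial_\tau$, which commutes with $L_0$. The Cauchy data of $D_Ku$ are therefore $\lambda_0^2\Delta_{\partial M}u$ and $\lambda_0^2\Delta_{\partial M}\Lambda u$. Hence $\Lambda\Delta_{\partial M}=\Delta_{\partial M}\Lambda$.
\end{proof}

\section{The Classification}\label{sec: classification}

Assume now that $\Delta_{\partial M}$ and $\Lambda$ commute. Let $D$ and $K$ be given by Proposition \ref{prop: extension}, and put $J=-K$. Then
\begin{equation}\label{eq: rank one}
J(x,\theta)=e^{-2\phi}(\nu\cdot\theta)^2\qquad\text{for }x\in\Sigma,\ \theta\in\cN .
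\end{equation}
We first show that this identity determines the shape of the boundary.

\begin{prop}\label{prop: cyclide}
One of the following holds.
\begin{enumerate}
\item[(i)] There is a self-adjoint $B$ such that $\Sigma\subset\Gamma$, $J=J_B$, and $\ip{BX_g,BX_g}=1$ on $\Sigma$.
\item[(ii)] After a M\"obius transformation, $\Sigma$ is the equator and $\ip{CX_g,X_g}=1$ on $\Sigma$, for some $c_1,\dots,c_n>0$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent Case 1: $\Sigma$ is a single sphere. Write it as $S^\perp\cap\Sp^n$, with $S$ a spacelike unit vector. We have $J=\mathcal W(X\wedge Z)$ for a quadratic form $\mathcal W$ on bivectors. At a point of $\Sigma$, the form $Z\mapsto\mathcal W(X\wedge Z)$ on $X^\perp/X$ equals $e^{-2\phi}\ip{S,Z}^2$ plus a multiple of the metric. It follows that
\[
e^{-2\phi}=\mathcal W(X\wedge S)-\frac1{n-1}\operatorname{tr}_{S^\perp}\mathcal W(X\wedge\,\cdot\,).
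\]
The right side is a quadratic form in $X\in S^\perp$ which is positive on nonzero null vectors. By Finsler's lemma, it becomes positive definite after adding a multiple of the Lorentz form, so the two forms can be diagonalized together. On the cone it then equals $\sum c_iX_i^2$ with $c_i>0$. Since $X_g=e^\phi X$, this is (ii).

\medskip
\noindent Case 2: $\Sigma$ is not a single sphere. We claim first that $\Sigma$ lies in an algebraic hypersurface. Regard $J$ as a symmetric matrix. The set where $I$, $J$ and $J^2$ are linearly dependent is algebraic and contains $\Sigma$, so the claim holds unless this set is all of $\R^n$. If it is, then near $\Sigma$ we have $J=(\Xi\cdot\theta)^2$ on $\cN$, for a smooth nonvanishing vector field $\Xi$ which is normal along $\Sigma$. The equation $\theta\cdot\partial_xJ=0$ shows that $\Xi$ is conformal Killing. So $\Sigma$ is totally umbilic and is a union of spheres, and the claim holds again.

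Let $V$ be the Zariski closure of $\Sigma$ in the complex quadric $\{\ip{X,X}=0\}$. It has pure codimension one. As $n+2\geq5$, the homogeneous coordinate ring of the quadric is factorial \cite[Chapter II, Exercise 6.5]{H}. Hence $V$ is defined by a reduced real form $\psi$, of some degree $d$. We also write $\psi(x)$ for $\psi(X(x))$. A generic null line meets $V$ transversally, in $d$ points of $\C^n$. By (\ref{eq: rank one}) and Zariski density, at each point $y\in V$ with $\nabla\psi(y)\neq0$ we have
\begin{equation}\label{eq: proportional}
J(y,\theta)=\kappa(y)\,(\nabla\psi(y)\cdot\theta)^2\qquad\text{on }\cN,
\end{equation}
for a rational function $\kappa$ on $V$.

We show that $d=2$. If every component of $\Sigma$ is a sphere, this follows from Lemma \ref{lem: two}. Otherwise $d\geq2$, and we may fix a generic nonumbilic point $x\in\Sigma$. Let $s(\theta)\neq0$ be any local holomorphic branch of the roots of $\psi(x+s\theta)=0$, defined for generic $\theta\in\cN$. Put $y=x+s\theta$ and $\sigma=1/s$.

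For $v$ tangent to $\cN$ at $\theta$, we have $\nabla\psi(y)\cdot(ds(v)\theta+sv)=0$. Together with (\ref{eq: proportional}) and (\ref{eq: null lines}), this gives
\[
\partial_\theta J(y,\theta)\cdot v=2J(x,\theta)\,\frac{d\sigma(v)}\sigma .
\]
On the other hand, differentiating (\ref{eq: null lines}) in $x$ and in $\theta$ gives
\[
\partial_\theta J(y,\theta)\cdot v=\partial_\theta J(x,\theta)\cdot v-s\,\partial_xJ(x,\theta)\cdot v .
\]
Therefore every branch satisfies the same linear equation on $\cN$, namely
\begin{equation}\label{eq: ode}
2J\,d\sigma=\sigma\,dJ-\partial_xJ\cdot d\theta ,
\end{equation}
where $J$ and $\partial_xJ$ are evaluated at $x$. By (\ref{eq: rank one}), the solutions of the homogeneous equation are the constant multiples of $\nu\cdot\theta$.

Since $x$ is not umbilic, there is a null vector $\theta_0$ tangent to $\Sigma$ at $x$ with $\nabla^2\psi(\theta_0,\theta_0)\neq0$. Thus $s=0$ is a root of $\psi(x+s\theta_0)$ of multiplicity exactly two. For $\theta\in\cN$ near $\theta_0$ there are exactly two small roots: $0$, and a holomorphic function $s_1(\theta)$ with $s_1(\theta_0)=0$.

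Suppose that $d\geq3$. On some open set of such $\theta$ there is a further root $s_2(\theta)$. By (\ref{eq: ode}), $1/s_1-1/s_2=c\,\nu\cdot\theta$ with $c\neq0$, that is,
\[
s_2=\frac{s_1}{1-c\,s_1\,\nu\cdot\theta}.
\]
The right side is holomorphic near $\theta_0$. By the identity theorem it is a root for all $\theta$ near $\theta_0$. It tends to zero as $\theta\to\theta_0$, and is generically different from $0$ and $s_1$. This is a third small root, which is a contradiction. Hence $d=2$, and $\psi=q$ for some $B$.

On $V$ we have $J_B=\frac14(\nabla q\cdot\theta)^2$. Since $J$ and $J_B$ are both constant along null lines, $\kappa$ takes the same value at the two points $x,y$ where a generic null line meets $V$. Fixing $x$ and varying the direction $\theta$, we see that $d\kappa(y)$ vanishes on $T_yV\cap\theta^\perp$. This holds for generic $y$ and $\theta$, and these hyperplanes span $T_yV$ because $n\geq3$. So $\kappa$ is constant on each component of $V$, with the same constant on both if there are two.

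It follows that $J-4\kappa J_B$ vanishes along $\Sigma$, and hence identically. By (\ref{eq: rank one}), $\kappa>0$ and $\nabla q\neq0$ on $\Sigma$. Rescale $B$ so that $J=J_B$. Then $e^{-2\phi}=\frac14|\nabla q|^2=\ip{BX,BX}$ on $\Sigma$, which is (i).
\end{proof}

It remains to determine the conformal factor in the interior.

\begin{proof}[Proof of necessity in Theorem \ref{thm: main}]
Use the coordinates of Section \ref{sec: confocal} attached to the operator $B$ or $C$ of Proposition \ref{prop: cyclide}. The boundary is a union of components of $\Gamma$, and $\lambda=1$ on it. In particular, its components have equal volume. The tensor $K$ agrees on $\Sigma$ with the global extension of $h^{-1}$, so the two coincide. We must show that $\lambda$ is constant on each leaf in $M$.

We first identify $D$. It has the same symbol as $D_K$ on $\cN$, and both operators annihilate constants. So $D=D_K+\Xi$ on harmonic functions, for a smooth vector field $\Xi$ on $M$. On $M\cap U$, the commutator
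\begin{equation}\label{eq: commutator}
[\hat A+p,L_0+p_0]=[p,L_0]+[\hat A,p_0]
\end{equation}
has order at most one. By (\ref{eq: schrodinger}) and (\ref{eq: tangential}), $\Delta_gD_K$ therefore acts on harmonic functions as a first order operator. The same is then true of $\Delta_g\Xi$. By Lemma \ref{lem: jets}, this means that $\Xi$ is conformal Killing on $M\cap U$, and hence on $M$ by density.

Since $w=1$ on $\Sigma$, equation (\ref{eq: tangential}) gives $D_Ku=\Delta_{\partial M}u=Du$ on $\Sigma$ for every harmonic $u$. Thus $\Xi$ vanishes on $\Sigma$, and so vanishes identically. It follows that the first order operator (\ref{eq: commutator}) annihilates $wu$ for every harmonic $u$, and is therefore zero. Its $\partial_\tau$ coefficient is $-2\partial_\tau p_0$. Hence
\begin{equation}\label{eq: transport}
L_0w+p_0w=0,\qquad \partial_\tau p_0=0\qquad\text{on }M\cap U .
\end{equation}

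Call the component of $U$ containing a component $\Gamma_j$ of $\Gamma$ its \textit{collar}. The set $M$ contains half of the collar if $\Gamma_j\subset\Sigma$, and otherwise contains all of it or none of it. Say that a collar meeting $M$ is \textit{good} if $p_0$ vanishes on its intersection with $M$. On a good collar, $w$ is harmonic on the closed connected manifold $\Gamma_j$ for each fixed $\tau$, and so is constant on the leaves. By (\ref{eq: transport}), the collar of each boundary component is good. This finishes case (ii), where there is only one collar.

In case (i), suppose that some collar meeting $M$ is not good. Removing $\mathcal E$ and the intersection of the mirrors does not disconnect the interior of $M$. So there is an interior point $z\notin\mathcal E$, lying on exactly one mirror, at which a good collar meets one that is not good. If $R$ is the reflection in this mirror, these are the collars of some $\Gamma_j$ and of $R\Gamma_j$, respectively. Let $b$ be the eigenvalue attached to the mirror.

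Points of $U$ tending to $z$ have $t\to1/b$. Indeed, $t$ cannot accumulate in $I$, because $z\notin U$. It cannot tend to the other endpoint, because the corresponding form $Q_\pm$ does not vanish at $z$. Therefore $M$ contains the halves of both collars which end at $t=1/b$.

The map (\ref{eq: ivory}) extends continuously to $t=1/b$, where $Y(1/b,X)=Y(1/b,RX)\neq0$. Since $X_g=\lambda Y$, the function $w$ extends continuously too, with
\[
w(1/b,X)=w(1/b,RX).
\]
As $w$ is constant on the leaves of the good collar, $w(t,\cdot)$ converges uniformly on $R\Gamma_j$ to a positive constant as $t\to1/b$. Passing to the limit in (\ref{eq: transport}), in the sense of distributions, gives $p_0=0$ on the collar of $R\Gamma_j$. This is a contradiction. Hence every collar meeting $M$ is good, and $(M,g)$ is a cyclidic domain.
\end{proof}

\end{document}
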